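\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}

\def\name{\mathring}
\def\bb{\mathbb}
\def\cal{\mathcal}
\def\cont{\mathfrak{c}}
\def\Cohen{\textsf{Cohen}}
\def\Random{\textsf{Random}}
\def\dom{\textsf{dom}}
\def\add{\textsf{add}}

\begin{document}

\title{A short proof of the independence of supersaturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar and Raghavan proved that, in the presence of an $\omega_1$-saturated ideal below the continuum, it is consistent that no ideal is supersaturated and also consistent that all $\omega_1$-saturated ideals are. We give short proofs of both statements. The first uses a product of generalized Cohen forcings. The second rests on a lemma showing that $\sigma$-finite-cc forcings preserve supersaturation, which also answers a question of Kumar and Raghavan.
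\end{abstract}

\maketitle

\section{Introduction}

An $\omega_1$-saturated ideal admits no uncountable disjoint family of positive sets. One way to strengthen this is to ask that every small family of positive sets be met by a single countable set. Throughout, ``ideal'' means a proper $\sigma$-ideal containing all singletons.

\begin{defn}
\label{def:ss}
An ideal $\cal{I}$ is supersaturated iff $\add(\cal{I}) \geq \omega_2$ and, given fewer than $\add(\cal{I})$ many $\cal{I}$-positive sets, some countable set meets all of them.
\end{defn}

Such an ideal is clearly $\omega_1$-saturated. The clause $\add(\cal{I}) \geq \omega_2$ is left implicit in the arXiv version of \cite{KR2}, where supersaturation is treated as a strengthening of $\omega_1$-saturation. It holds for every $\omega_1$-saturated ideal (Fact \ref{f:UT}), and without it the ideal of countable subsets of $\omega_1$ would qualify trivially.

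Kumar and Raghavan introduced the notion in \cite{KR1} to bound the order dimension of the Turing degrees from below. It is also implicit in Problem EG(h) of Fremlin \cite{Fr}, which asks whether the null ideal of a normal measure on a real valued measurable cardinal is always supersaturated. The main result of \cite{KR2} (Theorem 1.4 there; we use the numbering of the arXiv version) is the following.

\begin{thm}[Kumar and Raghavan]
\label{t:main}
If a measurable cardinal is consistent, then so is each of the following.
\begin{itemize}
\item[(1)] Some cardinal below $\cont$ carries an $\omega_1$-saturated ideal, and no ideal is supersaturated.
\item[(2)] Some cardinal below $\cont$ carries an $\omega_1$-saturated ideal, and all $\omega_1$-saturated ideals are supersaturated.
\end{itemize}
\end{thm}

We give a simpler proof of each part. In both, the saturated ideal is normal and lives on a cardinal $\kappa$, and we can arrange either $\cont = \kappa$ or $\cont = \kappa^+$.

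The proof of (2) in \cite[Section 3]{KR2} adds Cohen reals, reduces to uniform ideals of homogeneous additivity, splits into cases according to that additivity, and then analyzes the countable supports of Boolean values along an ultrafilter. We replace these steps by one recursion of length $\omega$ (Lemma \ref{l:key}), which leads to the following.

\begin{thm}
\label{t:pres}
Let $\bb{P}$ be a $\sigma$-finite-cc forcing.
\begin{itemize}
\item[(1)] Every supersaturated ideal generates a supersaturated ideal in $V^{\bb{P}}$.
\item[(2)] If all $\omega_1$-saturated ideals are supersaturated, then this remains true in $V^{\bb{P}}$.
\end{itemize}
\end{thm}

The hypothesis of the second clause follows from CH, so Theorem \ref{t:main}(2) is immediate. The first clause contains the preservation theorems for random and $\sigma$-linked forcings \cite[Theorems 2.2 and 2.7]{KR2}, and it answers Question 2.10 and the last concluding question of \cite{KR2}. The closest precursor of Lemma \ref{l:key} is the argument for $\sigma$-linked forcings in \cite{KR2}, whose sets $B_{i,n}$ are the first stage of our recursion. The antichain that we produce resembles the one in \cite[Lemma 4.2(2)]{KR2}.

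For Theorem \ref{t:main}(1), Kumar and Raghavan design a ccc forcing whose conditions are restricted by countable indecomposable order types. They use it first in an iteration of length $\kappa^+$, and then, in \cite[Theorem 4.7]{KR2}, in a single step that adds $\omega_1$ sets separating points from countable sets. We keep their idea of adding such a family by a finite support product. However, we restrict conditions by cardinality instead of order type and let an inaccessible cardinal become $\omega_1$. The factors are then ordinary generalized Cohen forcings, and the chain condition is the textbook one. Our forcing is not ccc, so it does not reprove their additional result that a ccc forcing can destroy supersaturation.

No result of \cite{KR1, KR2} is assumed below.

\medskip

\textbf{Notation}: For an ideal $\cal{I}$ on $X$, members of $\cal{I}$ are called null and the other subsets of $X$ positive. The least number of null sets with positive union is $\add(\cal{I})$. An atom is a positive set that cannot be split into two positive sets. Stronger forcing conditions are smaller. $\Cohen_{\lambda}$ is the poset of finite partial functions from $\lambda$ to $2$, and $\Random_{\lambda}$ is the measure algebra of $2^{\lambda}$. For standard facts about forcing and measurable cardinals, see \cite{Kan, Kun}.

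\section{Chain conditions and saturated ideals}
\label{s2}

We begin with two classical facts (see \cite[\S\S 16--17]{Kan}), and include their usual proofs for completeness.

\begin{fact}[Ulam, Tarski]
\label{f:UT}
Let $\cal{I}$ be an $\omega_1$-saturated ideal on $X$.
\begin{itemize}
\item[(a)] $\add(\cal{I}) \geq \omega_2$.
\item[(b)] If $\add(\cal{I}) > \cont$, then $X$ is a union of countably many atoms.
\end{itemize}
\end{fact}

\begin{proof}
(a) Suppose $\langle Z_{\beta} : \beta < \omega_1 \rangle$ are disjoint null sets with positive union. Fix injections $e_{\beta}: \beta \to \omega$ and put $U_{\xi, n} = \bigcup \{Z_{\beta}: \beta > \xi, \ e_{\beta}(\xi) = n\}$. For each $\xi < \omega_1$, some $U_{\xi, n}$ is positive. One $n$ serves for uncountably many $\xi$, and the corresponding sets are disjoint, contradicting saturation.

(b) Suppose a positive set $Y$ contains no atom. Define $Y_t$ for $t \in 2^{<\omega_1}$ as follows. Start with $Y_{\emptyset} = Y$, take intersections at limits, and partition $Y_t$ into $Y_{t0}$ and $Y_{t1}$, both positive if $Y_t$ is. As $|2^{<\omega_1}| = \cont$, some $x \in Y$ lies in no null $Y_t$. The sets that split off from the branch determined by $x$ are $\omega_1$ disjoint positive sets, which is impossible. Hence a maximal disjoint family of atoms, necessarily countable, covers all but a null set. Add that null set to one of the atoms.
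\end{proof}

\begin{fact}[Prikry, Solovay]
\label{f:PS}
Let $\cal{I}$ be a normal prime ideal on a measurable cardinal $\kappa$, and let $\rho < \kappa$ be regular and uncountable. Suppose $\bb{P}$ is $\rho$-cc and forces $\rho = \omega_1$. Then in $V^{\bb{P}}$, the ideal $\cal{J}$ generated by $\cal{I}$ is $\kappa$-additive, normal and $\omega_1$-saturated.
\end{fact}

\begin{proof}
A name for a member of $\cal{I}$ has fewer than $\rho$ possible values, and their union is in $\cal{I}$. So every sequence of members of $\cal{J}$ is covered, term by term, by a ground model sequence of members of $\cal{I}$. This gives additivity and normality.

Suppose $p$ forces that $\langle \name{A}_{\xi}: \xi < \rho \rangle$ are disjoint subsets of $\kappa$. By the $\rho$-cc, for each $\alpha < \kappa$ there is $h(\alpha) < \rho$ with $p \Vdash \alpha \notin \name{A}_{h(\alpha)}$. The function $h$ has a constant value $\xi$ outside a set in $\cal{I}$, so $p \Vdash \name{A}_{\xi} \in \cal{J}$.
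\end{proof}

\begin{defn}[Horn and Tarski \cite{HT}]
A forcing $\bb{P}$ is $\sigma$-finite-cc iff $\bb{P} = \bigcup_{n < \omega} P_n$ where no $P_n$ contains an infinite set of pairwise incompatible conditions.
\end{defn}

This property implies the ccc and passes to the part of $\bb{P}$ below any condition. It holds for $\Cohen_{\lambda}$: incompatible conditions of size $n$ determine disjoint subsets of $2^{\lambda}$ of measure $2^{-n}$, so there are at most $2^n$ of them in any antichain. It also holds for $\sigma$-linked forcings and for Boolean algebras with a strictly positive finitely additive probability measure, such as $\Random_{\lambda}$.

\begin{lem}
\label{l:key}
Let $\cal{I}$ be a supersaturated ideal on $X$, let $\theta < \add(\cal{I})$, and let $\bb{P}$ be $\sigma$-finite-cc. For $i < \theta$, let $\name{A}_i$ name a subset of $X$ such that $\Vdash \name{A}_i \not\subseteq Y$ for every $Y \in \cal{I}$. Then there is a countable $W \subseteq X$ such that $\Vdash \name{A}_i \cap W \neq \emptyset$ for every $i < \theta$.
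\end{lem}

\begin{proof}
Let $\langle P_n : n < \omega \rangle$ witness that $\bb{P}$ is $\sigma$-finite-cc. We construct countable sets $\emptyset = W_0 \subseteq W_1 \subseteq \cdots \subseteq X$. Given $W_k$, put
$$B^k_{i, n} = \{x \in X: (\exists p \in P_n)(p \Vdash x \in \name{A}_i \text{ and } p \Vdash \name{A}_i \cap W_k = \emptyset)\}$$
for $i < \theta$ and $n < \omega$. By supersaturation, choose a countable $W_{k+1} \supseteq W_k$ that meets each of these sets that is positive. Let $W = \bigcup_k W_k$.

Suppose some $q$ forces $\name{A}_i \cap W = \emptyset$. Put
$$C_n = \{x \in X: (\exists p \in P_n)(p \leq q \text{ and } p \Vdash x \in \name{A}_i)\}.$$
Since $q \Vdash \name{A}_i \subseteq \bigcup_n C_n$, we can fix $n$ such that $C_n$ is positive. For every $k$ we have $C_n \subseteq B^k_{i, n}$, so $W_{k+1}$ meets $B^k_{i, n}$. Thus some $p_k \in P_n$ forces that $\name{A}_i$ meets $W_{k+1}$ and misses $W_k$. The conditions $p_k$, $k < \omega$, are pairwise incompatible, contrary to the choice of $P_n$.
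\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pres}]
(1) Let $\cal{I}$ be supersaturated, and let $\cal{J}$ be the ideal it generates in $V^{\bb{P}}$. We have $\add(\cal{J}) \geq \add(\cal{I})$ by the ccc, and $\add(\cal{J}) \leq \add(\cal{I})$ because $\cal{I}$-positive sets remain positive. Now apply Lemma \ref{l:key} below any condition that forces $\langle \name{A}_i : i < \theta \rangle$ to be $\cal{J}$-positive sets, where $\theta < \add(\cal{I})$.

(2) It suffices to consider ideals on ordinals. Let $X$ be an ordinal and $\theta$ an infinite cardinal. Suppose $p$ forces that $\name{\cal{J}}$ is an $\omega_1$-saturated ideal on $X$, that $\theta < \add(\name{\cal{J}})$, and that $\name{A}_i$ is $\name{\cal{J}}$-positive for each $i < \theta$. In $V$, form the usual ideal
$$\cal{I} = \{Y \subseteq X: p \Vdash Y \in \name{\cal{J}}\}.$$
Clearly $\add(\cal{I}) > \theta$. If $\langle Y_{\xi}: \xi < \omega_1 \rangle$ are disjoint subsets of $X$, then $p$ forces that $\{\xi: Y_{\xi} \notin \name{\cal{J}}\}$ is bounded in $\omega_1$. By the ccc, a single $\eta < \omega_1$ is forced by $p$ to be a strict bound, and then $Y_{\eta} \in \cal{I}$. So $\cal{I}$ is $\omega_1$-saturated, hence supersaturated by hypothesis.

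Lemma \ref{l:key}, applied below $p$, gives a countable set that $p$ forces to meet every $\name{A}_i$. Finally, $p \Vdash \add(\name{\cal{J}}) \geq \omega_2$ by Fact \ref{f:UT}(a).
\end{proof}

\section{Consistently, saturation implies supersaturation}
\label{s3}

\begin{thm}
\label{t:all}
Assume CH. Let $\kappa$ be measurable and $\lambda \in \{\kappa, \kappa^+\}$. After forcing with $\Cohen_{\lambda}$, we have $\cont = \lambda$, there is a normal $\omega_1$-saturated ideal on $\kappa$, and all $\omega_1$-saturated ideals are supersaturated.
\end{thm}

\begin{proof}
We get $\cont = \lambda$ because $\lambda^{\aleph_0} = \lambda$, and Fact \ref{f:PS} with $\rho = \omega_1$ supplies the ideal on $\kappa$. By Theorem \ref{t:pres}(2), it is enough to verify the last assertion in $V$.

Let $\cal{I} \in V$ be an $\omega_1$-saturated ideal on $X$. By CH and Fact \ref{f:UT}, $\add(\cal{I}) \geq \omega_2$ and $X = \bigcup_{n < \omega} E_n$ for some atoms $E_n$. Given a family $\cal{A}$ of fewer than $\add(\cal{I})$ positive sets, pick $x_n \in E_n$ outside the null set
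$$\bigcup \{E_n \setminus A: A \in \cal{A}, \ E_n \setminus A \in \cal{I}\}.$$
Each $A \in \cal{A}$ has positive intersection with some $E_n$. Then $E_n \setminus A$ is null, so $x_n \in A$. Thus $\{x_n : n < \omega\}$ meets every member of $\cal{A}$.
\end{proof}

A measurable cardinal remains measurable after the usual collapse of $\cont$ to $\omega_1$ \cite{LS}. So Theorem \ref{t:main}(2) follows.

\section{Destroying supersaturation with a collapse}
\label{s4}

\begin{defn}
\label{d:P}
Suppose $\rho$ is strongly inaccessible and $\lambda \geq \rho$ is a cardinal. For $\omega \leq \delta < \rho$, let $\bb{Q}_{\delta}$ be the set of partial functions from $\lambda$ to $2$ of size at most $|\delta|$, ordered by reverse inclusion. Let $\bb{P}_{\rho, \lambda}$ be the finite support product of $\langle \bb{Q}_{\delta}: \omega \leq \delta < \rho \rangle$. We view a condition as a function whose domain is its support.
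\end{defn}

Call $\cal{F} \subseteq \cal{P}(\lambda)$ \emph{separating} iff for every countable $W \subseteq \lambda$, the members of $\cal{F}$ disjoint from $W$ cover $\lambda \setminus W$.

\begin{lem}
\label{l:P}
$\bb{P}_{\rho, \lambda}$ is $\rho$-cc. If $\lambda^{<\rho} = \lambda$, then it forces that $\omega_1 = \rho$, that $\cont = \lambda$, and that there is a separating family of at most $\omega_1$ subsets of $\lambda$.
\end{lem}

\begin{proof}
Given $\rho$ conditions, we may assume that their supports form a $\Delta$-system with root $r$. Their restrictions to $r$ can be regarded as partial functions from $r \times \lambda$ to $2$, of size at most some fixed infinite $\mu < \rho$. Among any $(2^{\mu})^+$ such functions, two are compatible \cite[Chapter VII, Lemma 6.10]{Kun}. As $(2^{\mu})^+ < \rho$, two of the given conditions are compatible. So the forcing is $\rho$-cc, and cardinals $\geq \rho$ are preserved.

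Let $G$ be generic, and let $S_{\delta}$ be the set of $\alpha < \lambda$ such that $p(\delta)(\alpha) = 1$ for some $p \in G$. The remaining assertions all come from the following.

\begin{itemize}
\item[$(\star)$] Suppose that in $V$, $\omega \leq \delta < \rho$, $Y \subseteq \lambda$, $|Y| \leq |\delta|$ and $\alpha \in \lambda \setminus Y$. Then for some $n < \omega$, $\alpha \in S_{\delta + n}$ and $S_{\delta + n} \cap Y = \emptyset$.
\end{itemize}

This holds by density: given $p$, choose $n$ with $\delta + n \notin \dom(p)$, and extend $p$ at that coordinate by the function that is $0$ on $Y$ and $1$ at $\alpha$.

Taking $Y = \alpha$ in $(\star)$, we see that each $\alpha < \delta$ is the least element of some $S_{\delta + n}$. So every $\delta < \rho$ is countable in $V[G]$, and $\rho = \omega_1$.

Taking $\delta = \omega$ and $Y$ a singleton, we see that $\alpha \mapsto \{n < \omega: \alpha \in S_{\omega + n}\}$ is injective on $\lambda$. So $\cont \geq \lambda$. Conversely, the forcing is $\rho$-cc and has size $\lambda$, so there are at most $(\lambda^{<\rho})^{\aleph_0} = \lambda$ nice names for reals.

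Finally, let $W \subseteq \lambda$ be countable in $V[G]$ and let $\alpha \in \lambda \setminus W$. By the $\rho$-cc, there is $Y \in V$ of size less than $\rho$ with $W \subseteq Y \subseteq \lambda \setminus \{\alpha\}$. Now $(\star)$ shows that $\{S_{\delta}: \omega \leq \delta < \rho\}$ is separating.
\end{proof}

The next observation is due to Kumar and Raghavan; see \cite[Lemma 4.2]{KR1} and the proof of \cite[Theorem 4.7(d)]{KR2}. Here is a direct proof.

\begin{lem}
\label{l:sep}
If there is a separating family $\cal{F} \subseteq \cal{P}(\lambda)$ with $|\cal{F}| \leq \omega_1$, then every supersaturated ideal $\cal{J}$ satisfies $\add(\cal{J}) > \lambda$.
\end{lem}

\begin{proof}
Otherwise there are a positive set $Y$ and a map $f: Y \to \lambda$ with null fibers. Choose a countable $T \subseteq Y$ that meets $f^{-1}[S]$ whenever $S \in \cal{F}$ and $f^{-1}[S]$ is positive. Put $W = f[T]$. Then $f^{-1}[W]$ is null, and so is $f^{-1}[S]$ for every $S \in \cal{F}$ disjoint from $W$. These sets cover $Y$, and there are at most $\omega_1$ of them. This contradicts $\add(\cal{J}) \geq \omega_2$.
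\end{proof}

\begin{thm}
\label{t:none}
Let $\kappa$ be measurable, let $\rho < \kappa$ be strongly inaccessible, and let $\lambda \in \{\kappa, \kappa^+\}$. After forcing with $\bb{P}_{\rho, \lambda}$, the following hold.
\begin{itemize}
\item[(a)] $\cont = \lambda$, and there is a normal $\omega_1$-saturated ideal on $\kappa$.
\item[(b)] If $\cal{J}$ is a supersaturated ideal on $X$, then $\add(\cal{J}) > \cont$ and $X$ is a union of countably many atoms.
\item[(c)] If $V$ has no strongly inaccessible cardinal above $\kappa$, then no ideal is supersaturated.
\end{itemize}
\end{thm}

\begin{proof}
Since $\lambda^{<\rho} = \lambda$, Lemma \ref{l:P} applies. Clause (a) now follows from Fact \ref{f:PS}, and clause (b) from Lemma \ref{l:sep} and Fact \ref{f:UT}(b).

For (c), suppose $\cal{J}$ is supersaturated. By (b), the positive subsets of an atom form a nonprincipal $\cont^+$-complete ultrafilter. The completeness of this ultrafilter is a measurable cardinal above $\cont \geq \kappa$. That cardinal is strongly inaccessible in the extension, hence also in $V$.
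\end{proof}

Every measurable cardinal $\kappa$ has inaccessibles below it. Cutting the universe at the first inaccessible above $\kappa$, if there is one, keeps $\kappa$ measurable and secures the hypothesis of (c). This proves Theorem \ref{t:main}(1). Some hypothesis in (c) is necessary, since prime ideals are supersaturated.

\medskip

We end with a question. Lemma \ref{l:key} puts a chain condition on the forcing, and one could instead put it on the quotient by the ideal. A positive answer to the following would settle Fremlin's problem.

\begin{ques}
Suppose $\cal{I}$ is a normal ideal on $\kappa$ and $\cal{P}(\kappa)/\cal{I}$ is $\sigma$-finite-cc. Is $\cal{I}$ supersaturated?
\end{ques}

\end{document}
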